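\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prp}{\sc Proposition}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{rem}{\sc Remark}[section]
\def\C{\mathbb{C}}
\def\CL{\mathfrak C}
\def\G{\mathcal G}
\def\dist{{\rm dist}}
\def\beweis{{\it Proof.~}}
\def\Ende{$\blacksquare$\medskip}
\def\be#1{\begin{equation}\label{#1}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}{\LARGE An elementary approach to the sub-normal\\[1mm]
fourth Painlev\'e Transcendents}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\begin{center}{\bf Abstract}\end{center}
\begin{quote}We give a short proof of the theorem of {\sc Steinmetz} and {\sc Cla{ss}en} that the sub-normal
solutions to {\sc Painlev\'e}'s equation (IV) are exactly the {\sc Weber-Hermite} solutions. It consists in counting
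the residues of one function in two ways, and uses neither asymptotic expansions nor a priori bounds for the order
of growth. The exponent $2$ in the hypothesis may be replaced by any exponent less than $4$.
\end{quote}}

{\small\begin{center}\begin{tabular}{rlr}
\ref{INTRO}.& Introduction&\pageref{INTRO}\\
\ref{SYMM}.& The Symmetric Form&\pageref{SYMM}\\
\ref{LOCAL}.& Local Estimates&\pageref{LOCAL}\\
\ref{POLES}.& The Distribution of Poles and Residues&\pageref{POLES}\\
\ref{SUB}.& Sub-normal Solutions&\pageref{SUB}\\
\ref{APP}.& Appendix: A Lemma on Mean Values&\pageref{APP}
\end{tabular}\end{center}}\bigskip

\section{\bf Introduction}\label{INTRO}
The solutions to {\sc Painlev\'e}'s fourth equation
$$2ww''=w'^2+3w^4+8zw^3+4(z^2-\alpha)w^2+2\beta\leqno{\rm(IV)}$$
are meromorphic on $\C$ (see \cite{GLS,St1}); those which are not rational are the {\it fourth transcendents}.
For either value of $\gamma=\sqrt{-\beta/2}$, {\sc Lukashevich}'s {\sc B\"acklund} transformations
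\be{BACK}B_\pm[w]=\pm\frac{w'-2\gamma}{2w}-z-\frac w2\ee
(see \cite{GLS}) produce solutions to (IV) with other parameters. A {\it {\sc Weber-Hermite} solution} is one that
arises from a solution to
\be{WH}w'=2\gamma\pm(2zw+w^2)\quad(\gamma=-1\mp\alpha)\ee
by finitely many transformations (\ref{BACK}).\footnote{Nothing is gained by also admitting $w\mapsto-iw(iz)$ and
$w\mapsto\overline{w(\bar z)}$, since these symmetries permute the equations (\ref{WH}) and, by conjugation, the
transformations (\ref{BACK}).}
The {\it first integral} $W$ of $w$ is given by
\be{FI}w'^2=w^4+4zw^3+4(z^2-\alpha)w^2-2\beta-4wW,\quad W'=w^2+2zw.\ee
The {\it cluster set} $\CL(w)$ consists of the limits of $h_k^{-3}W(h_k)$ along sequences $h_k\to\infty$
such that, for some $\delta>0$, the discs $|z-h_k|<\delta|h_k|^{-1}$ contain no pole of $w$.
Finally, a fourth transcendent is {\it sub-normal} if $n(r_k,w)=O(r_k^2)$ on some sequence $r_k\to\infty$.

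The main theorem on these functions is due to {\sc Steinmetz} (\cite{St5}, Theorems 8.1 and 8.2 of the arXiv version)
and {\sc Cla{ss}en} \cite{Cl}: {\it the sub-normal transcendents are the transcendental {\sc Weber-Hermite}
solutions, and their cluster set is $\{0\}$.} The proof in \cite{St5} starts from the deep estimates in
\cite{Sh,St2}. It passes through re-scaling limits, strings of poles, asymptotic expansions on {\sc Stokes} sectors
and the {\sc Phragm\'en-Lindel\"of} Principle, and ends with a discussion of five configurations of asymptotics.

The proof given here needs none of these steps. In the symmetric form of (IV), $w$ is one of three functions
$f_0,f_1,f_2$, whose poles are of three types. The product $F=f_0f_1f_2$ has residue $a_j$ at the poles of type $j$,
where $a_0+a_1+a_2=-2$. We show:
\begin{itemize}
\item[{\bf a.}] unless $w$ is a {\sc Weber-Hermite} solution, the three types are equally frequent, so the
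residues of $F$ have average $-2/3$;
\item[{\bf b.}] as long as the number of poles is $o(r^4)$, the residues of $F$ have average $0$.
\end{itemize}
Besides the meromorphy of the solutions, the proof uses only textbook material, notably the First Main Theorem and
the lemma on the logarithmic derivative. For these and for the notation see {\sc Hayman} \cite{Ha}.

Several ideas are borrowed. The symmetric form and its transformations may be found in {\sc Adler} \cite{Ad} and
in {\sc Noumi} and {\sc Yamada} \cite{NY}. The principle behind {\bf a.}, that iterated {\sc B\"acklund}
transformations cannot lose poles for ever, is due to {\sc Steinmetz} \cite{St3,St5}, who combined it with the First
Main Theorem in \cite{St3}. He also showed in \cite{St4} that the numbers of poles of the three types agree up to
$O(r^2)$, an error term that is too large for the present purpose. The choice of an extremal point in
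Proposition~\ref{DERIV} is the device known from proofs of {\sc Bloch}'s theorem and of {\sc Zalcman}'s lemma \cite{Za}.

\section{\bf The Symmetric Form}\label{SYMM}

\subsection{\it Triples}By a {\it triple} we mean a meromorphic solution $f=(f_0,f_1,f_2)$ to
\be{SYS}f_j'=f_j(f_{j+1}-f_{j+2})+a_j,\quad f_0+f_1+f_2=-2z,\quad a_0+a_1+a_2=-2,\ee
with constants $a_j$ and indices modulo $3$. Cyclic permutations of triples are triples. In terms of $w=f_0$,
$v=f_1-f_2$ and $s=f_1+f_2=-2z-w$ the system is equivalent to
$$w'=wv+a_0,\quad v'=\tfrac12(s^2-v^2)-ws+a_1-a_2.$$
For $w\not\equiv0$, substituting $v=(w'-a_0)/w$ turns the second equation into (IV) with $2\alpha=a_2-a_1$ and
$2\gamma=a_0$. Thus the triples with $f_0\not\equiv0$ are exactly the vectors
\be{TRIPLE}f=(w,B_+[w],B_-[w]),\ee
where $w\not\equiv0$ solves (IV). Inserting $w'=wv+a_0$ into (\ref{FI}) gives
\be{WF}W=F-\alpha f_0-\gamma(f_1-f_2),\quad{\rm where~}F=f_0f_1f_2.\ee

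Call a triple {\it admissible} if one of its components is neither rational nor a {\sc Weber-Hermite} solution.
{\it Then all components have this property.} Indeed, suppose that $f_0$ has it. Neither $f_1$ nor $f_2$ vanishes
identically, since otherwise $f_0$ would solve (\ref{WH}). Hence $f_0=B_-[f_1]=B_+[f_2]$ by cyclic symmetry, and
the claim follows.

\subsection{\it Three types of poles}Comparing leading terms in (IV) shows that all poles of the components are simple,
with residue $\pm1$. Since $f_0+f_1+f_2$ is entire, exactly one component $f_j$ is regular at a given pole $p$ of $f$,
and the other two have opposite residues. We then say that $p$ has {\it type} $j$. The equation for $f_{j+1}$ shows
that $f_{j+2}$ has residue $-1$. The equation for $f_j$ then gives $f_j(p)=0$ and $f_j'(p)=2f_j'(p)+a_j$. Therefore
\be{TYPE}\mathop{\rm res}_pf_{j+1}=1,\quad\mathop{\rm res}_pf_{j+2}=-1,\quad f_j(p)=0,\quad f_j'(p)=-a_j.\ee
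In particular, {\it $F$ has at most a simple pole at $p$, with residue $a_j$.}

We denote by $n_j(r)$ and $N_j(r)$ the counting function and the integrated counting function of the poles of type $j$,
always with $r\ge1$, and set
$$n=n_0+n_1+n_2,\quad N=N_0+N_1+N_2,\quad M=a_0N_0+a_1N_1+a_2N_2.$$

\section{\bf Local Estimates}\label{LOCAL}
In this section $f$ is any triple, $|\cdot|$ is the maximum norm on $\C^3$, and $D=1+|f'|$. The letter $C$ stands for
various constants that depend only on the $a_j$.

\subsection{\it Four special directions}Let $E$ consist of the vectors
$$(-2,0,0),\quad(0,-2,0),\quad(0,0,-2),\quad(-\tfrac23,-\tfrac23,-\tfrac23).$$

\begin{lem}For every $z$ that is not a pole there is some $e\in E$ such that
\be{NEAR}|f|\,|f-ze|\le CD\quad{\rm and}\quad|f-ze|\le C\sqrt D\ee
hold at $z$. Moreover,
\be{FSMALL}\min\{|zF|,|zF+\tfrac8{27}z^4|\}\le CD^2.\ee\end{lem}

\beweis We may assume $|f|=|f_0|>0$. By (\ref{SYS}), each product $f_j(f_{j+1}-f_{j+2})$ has modulus at most $CD$.
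For $j=0$ this gives $|f_1-f_2|\le CD/|f|$. If $|f_2|\le|f|/2$, then $j=1$ gives $|f_1|\le CD/|f|$, and we take
$e=(-2,0,0)$. Otherwise $j=2$ gives $|f_0-f_1|\le CD/|f|$, and we take $e=(-\frac23,-\frac23,-\frac23)$.
In both cases the components of $y=f-ze$ have sum zero, whence $|y|\le CD/|f|$. Since $|z|\le\frac32|f|$ we also
have $|y|\le4|f|$, and (\ref{NEAR}) follows.

For $e\in E$ the products $e_{j+1}e_{j+2}$ do not depend on $j$. Thus the terms linear in $y$ cancel in
$F=\prod(ze_j+y_j)$, so that
$$|F-e_0e_1e_2z^3|\le C|f||y|^2\le CD^2/|f|.$$
This proves (\ref{FSMALL}), because $e_0e_1e_2\in\{0,-\frac8{27}\}$. \Ende

\subsection{\it The distance to the poles}Set $d(z)=\min\{1,\dist(z,\{{\rm poles~of~}f\})\}$.

\begin{prp}\label{DERIV}Every triple satisfies $D\le Cd^{-2}$.\end{prp}

\beweis Let $0<\sigma<d(z_0)$, and let $z_1$ maximise $(\sigma-|z-z_0|)^2D(z)$ on $|z-z_0|\le\sigma$. Write
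$2t=\sigma-|z_1-z_0|$ and $A=\sqrt{D(z_1)}$, so that $0<2t<1\le A$. On the disc $|z-z_1|\le t$ we have $D\le4A^2$.
By (\ref{NEAR}), $f$ maps this disc into the union of the four balls of radius $CA$ about the points $z_1e$, $e\in E$.
The image is connected, hence has diameter at most $8CA$. {\sc Cauchy}'s inequality now gives
$A^2=1+|f'(z_1)|\le1+CA/t$. Thus $tA\le C$ and $\sigma^2D(z_0)\le4t^2A^2\le C$. Let $\sigma\to d(z_0)$. \Ende

Let $\triangle$ be a disc of radius $\sigma$, and suppose that at most $\nu$ poles $p$ lie within distance $1$ of it,
where $\nu\ge1$. Then
\be{MEAN}\frac1{\pi\sigma^2}\int_\triangle\frac{dx\,dy}{d(z)}\le1+\frac{3\sqrt\nu}\sigma.\ee
To see this, put $\delta=\sigma/\sqrt\nu$. On $\triangle$ we have $1/d\le1+1/\delta+\sum_{p:|z-p|<\delta}|z-p|^{-1}$,
and each of the poles $p$ in question contributes at most $2\pi\delta$ to the integral of the sum.

\section{\bf The Distribution of Poles and Residues}\label{POLES}

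\subsection{\it Equidistribution of the types}We first prove statement {\bf a.}

\begin{prp}\label{EQUI}Let $f$ be an admissible triple and $w=f_0$. Then
$$N_j(r)\sim\tfrac12T(r,w)\quad(j=0,1,2),\quad{\it hence}\quad M(r)\sim-\tfrac23N(r),$$
as $r\to\infty$ outside a set $\Omega$ of finite measure. In particular, $n(r)\to\infty$.\end{prp}

\beweis Replace $\gamma$ by $-\gamma$ in (\ref{TRIPLE}) and permute cyclically. This gives the triple
$${\sf B}f=(f_1+a_0/f_0,\,f_2-a_0/f_0,\,f_0)\quad{\rm with~parameters~}(a_1+a_0,\,a_2+a_0,\,-a_0).$$
It is admissible because it contains $f_0$, so ${\sf B}$ may be iterated indefinitely.

Write $T=T(r,w)$, and let $S$ denote any quantity that is $o(T)$ outside some set of finite measure; note that
$\log r=o(T)$. The first inequality (\ref{NEAR}) gives
$$|f|\le C\big(|z|+\max_j|f_j'/f_j|\big)\quad(|z|\ge1),$$
and likewise for each ${\sf B}^kf$. All components $g$ of these triples are rational in $z,w,w'$, so the lemma on the
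logarithmic derivative yields $m(r,g'/g)=S$ for all of them, and therefore $m(r,g)=S$. In particular,
\be{TN}T=N_1+N_2+S.\ee

By (\ref{TYPE}), the poles of ${\sf B}f$ of type $0$ and $1$ are the poles of $f_0$ with residue $-1$ and $1$, that is,
the poles of $f$ of type $1$ and $2$, respectively. Hence there is a sequence $L_0,L_1,L_2,\ldots$, beginning with
$N_0,N_1,N_2$, such that $L_{k+j}$ is the integrated counting function of the poles of type $j$ of ${\sf B}^kf$.

The poles of type $0$ of $f$ are zeros of $f_0$ with $f_0'=-a_0$. The poles of type $2$ of ${\sf B}f$ are zeros of $f_0$
with $f_0'=a_0$. A point of both kinds is thus a multiple zero, and so, whether or not $a_0=0$,
\be{FMT}L_0+L_3\le N(r,1/f_0)\le T+O(1)=L_1+L_2+S.\ee
Applied to ${\sf B}^kf$ this reads $L_{k+3}-L_{k+1}\le L_{k+2}-L_k+S$. For every fixed $m\ge1$ it follows that
$$0\le L_{2m}\le L_0+m(L_2-L_0)+S,\quad{\rm hence}\quad N_0-N_2\le N_0/m+S.$$
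The cyclic permutations of $f$ give $N_1-N_0\le N_1/m+S$ and $N_2-N_1\le N_2/m+S$ in the same way. The three differences
have sum zero, and $N_j\le T+S$ by (\ref{TN}) and (\ref{FMT}). Thus $|N_i-N_j|\le3T/m$ outside a set $\Omega_m$ of finite
measure. Remove from each $\Omega_m$ a bounded part so that the rest has measure less than $2^{-m}$. Outside the union
of these sets, $N_i-N_j=o(T)$. Together with (\ref{TN}) and $a_0+a_1+a_2=-2$ this proves the asymptotic relations.
Finally, $n(r)$ is unbounded because $\log r=o(T)$. \Ende

\subsection{\it Cancellation of the residues}Statement {\bf b.}\ holds for all triples.

\begin{prp}\label{CANCEL}Let $r\to\infty$ through a sequence on which $n(4r)\to\infty$ and $n(4r)=o(r^4)$. Then
$$M(2r)-M(r)=o(n(4r)).$$\end{prp}

\beweis Set $\nu=n(4r)$, $\phi(\zeta)=r\zeta F(r\zeta)/\nu$ and $\Lambda=\frac8{27}r^4/\nu$, so that $\Lambda\to\infty$.
On $|\zeta|\le3$ the function $\phi$ has at most $\nu$ poles. They are simple, with residues $O(1/\nu)$.
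By (\ref{FSMALL}), Proposition~\ref{DERIV} and (\ref{MEAN}) we have, with $\zeta=\xi+i\eta$,
$$\int_{|\zeta|<3}\min\{|\phi|,|\phi+\Lambda\zeta^4|\}^{1/4}\,d\xi\,d\eta
\le\frac C{\nu^{1/4}}\int_{|\zeta|<3}\frac{d\xi\,d\eta}{d(r\zeta)}
\le C\Big(\frac1{\nu^{1/4}}+\frac{\nu^{1/4}}r\Big)\to0.$$
By the Residue Theorem, $zF(z)$ has mean value $\sum a_jn_j(t)$ on every circle $|z|=t$ that avoids the poles. Hence
$$\frac{M(2r)-M(r)}\nu=\frac1{2\pi}\int_{1<|\zeta|<2}\frac{\phi(\zeta)}{|\zeta|^2}\,d\xi\,d\eta,$$
and this tends to zero by Lemma~\ref{TOOL} in the Appendix. \Ende

\subsection{\it Comparison}\label{GRID}Let $f$ be admissible. The set $\bigcup_{i\ge0}2^{-i}\Omega$ has finite measure,
so we may choose $t_0\ge1$ outside it with $n(t_0)\ge1$. Then
$$\G=\{t_0,2t_0,4t_0,\ldots\}$$
does not meet the exceptional set $\Omega$ of Proposition~\ref{EQUI}.

\begin{prp}\label{STALL}Suppose that $\rho$ and $R\ge4\rho$ tend to infinity in $\G$, that $n(R)=O(n(R/4))$, and that
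$n(t)=o(t^4)$ uniformly for $t\in\G\cap[\rho,R]$. Then $N(\rho)\sim N(R/2)$.\end{prp}

\beweis Proposition~\ref{CANCEL} applies to every choice of $r$ among $\rho,2\rho,\ldots,R/4$, hence uniformly.
Adding up, and using $n(R)=O(n(R/4))$ and $n(t)\log2\le N(2t)-N(t)$, we obtain
$$M(R/2)-M(\rho)=o\Big(\sum_{t\in\G,\,t\le R}n(t)\Big)=o\Big(\sum_{t\in\G,\,t\le R/4}n(t)\Big)=o(N(R/2)).$$
The assertion follows since $M\sim-\frac23N$ on $\G$. \Ende

On the other hand, $N$ is an unbounded convex function of $\log r$. For fixed $\kappa\in(0,1)$ and $R\to\infty$ this implies
\be{CONVEX}N(\rho)\le(\kappa+o(1))N(R/2)\quad{\rm if~}1\le\rho\le2R^\kappa.\ee

\section{\bf Sub-normal Solutions}\label{SUB}

\subsection{\it The main theorem}It remains to play Proposition~\ref{STALL} against (\ref{CONVEX}).

\begin{thm}\label{MAIN}For a fourth transcendent $w$ the following are equivalent:
\begin{itemize}
\item[{\bf 1.}] $w$ is sub-normal;
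\item[{\bf 2.}] $n(r_k,w)=O(r_k^\mu)$ holds for some $\mu<4$ and some sequence $r_k\to\infty$;
\item[{\bf 3.}] $w$ is a {\sc Weber-Hermite} solution.
\end{itemize}
In this case $n(r,w)=O(r^2)$ as $r\to\infty$, and $\CL(w)=\{0\}$.\end{thm}

\beweis Clearly {\bf 1.}\ implies {\bf 2.}

Suppose that {\bf 2.}\ holds and {\bf 3.}\ fails. Then the triple (\ref{TRIPLE}) is admissible, and section~\ref{GRID}
applies. Fix $\lambda$ and $\kappa$ with $\max\{\mu,0\}<\lambda<4\kappa<4$. We have
$N(r_k,w)\le n(r_k,w)\log r_k+O(1)=O(r_k^\lambda)$. If $s_k$ is the largest element of $\G$ with $2s_k\le r_k$,
Proposition~\ref{EQUI} gives
$$n(s_k)\log2\le N(2s_k)=O(N(2s_k,w))=O(s_k^\lambda).$$
Let $R=R_k$ minimise $n(t)/t^4$ among the elements $t\le s_k$ of $\G$. Then $n(R)/R^4=O(s_k^{\lambda-4})$, and therefore
$$R\to\infty,\quad n(R)=O(R^\lambda),\quad n(R)\le4^4n(R/4).$$
Choose $\rho\in\G$ with $R^\kappa\le\rho<2R^\kappa$. For $\rho\le t\le R$ we have
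$n(t)/t^4\le n(R)/\rho^4=O(R^{\lambda-4\kappa})\to0$. Proposition~\ref{STALL} gives $N(\rho)\sim N(R/2)$, which
contradicts (\ref{CONVEX}). Thus {\bf 2.}\ implies {\bf 3.}

Now assume {\bf 3.} There are transcendents $w_0,w_1,\ldots,w_m=w$ such that $w_0$ solves (\ref{WH}) and each pair
$w_{i-1},w_i$ occurs in a common triple $f^{[i]}$. Let $f^{[0]}$ be a triple that contains $w_0$ and has a vanishing
component. We may write $w_0=\mp u'/u$, where $u''=\pm2zu'\mp2\gamma u$. {\sc Gronwall}'s inequality along rays gives
$\log^+|u(z)|=O(|z|^2)$, whence $T(r,w_0)=O(r^2)$. The field $\C(z,w_0)$ is closed under differentiation, so it contains
all components of the triples $f^{[i]}$. These therefore have characteristic $O(r^2)$. In particular $n(r,w)=O(r^2)$,
and {\bf 1.}\ holds.

To determine $\CL(w)$, let $W_i$ be the first integral of $w_i$. By (\ref{WF}) and its cyclic permutations, $W_0$ and
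$W_i-W_{i-1}$ are linear combinations of the components of $f^{[0]}$ and $f^{[i]}$, respectively. So $W$ is a linear
combination of the components of $f^{[0]},\ldots,f^{[m]}$. By (\ref{NEAR}) and Proposition~\ref{DERIV}, each of these
triples satisfies $|f|\le2|z|+C/d$, with its own function $d$. Hence (\ref{MEAN}), with $\nu=O(|h|^2)$, shows that
$|W|$ has mean value $O(|h|^2)$ on the disc $|z-h|<\delta|h|^{-1}$ as $h\to\infty$, for fixed $\delta>0$.
If this disc contains no pole of $w$, then $W$ is holomorphic there by (\ref{FI}), and $W(h)=O(|h|^2)=o(|h|^3)$.
Such discs exist with $|h|$ arbitrarily large, because the discs of radius $\delta/r$ about the $O(r^2)$ poles in
$|z|\le3r$ have bounded total area and cannot cover $r<|z|<2r$. Thus $\CL(w)=\{0\}$. \Ende

\subsection{\it The remaining transcendents}The following supplement is not needed for Theorem~\ref{MAIN}. It is the
only place where we use the theorem of {\sc Shimomura} \cite{Sh} and {\sc Steinmetz} \cite{St2} that every fourth
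transcendent satisfies $T(r,w)=O(r^4)$.

\begin{thm}\label{FOUR}Every fourth transcendent that is not a {\sc Weber-Hermite} solution satisfies
$T(r,w)\asymp r^4$ as $r\to\infty$.\end{thm}

\beweis By Proposition~\ref{EQUI} and monotonicity it suffices to show that $n(t)/t^4$ is bounded away from zero on $\G$.
If not, let $R\to\infty$ run through the points of $\G$ at which this quotient attains a new minimum. Then
$\epsilon=n(R)/R^4\to0$ and $n(R)\le4^4n(R/4)$. Set $\tau=(\log1/\epsilon)^{-1/2}$. Let $\rho\ge\sqrt R$ be the least
element of $\G$ such that $n(t)\le\tau t^4$ on $\G\cap[\rho,R]$. Since $\tau/\epsilon\to\infty$, we have $R/\rho\to\infty$.

Proposition~\ref{STALL} gives $N(R/2)\sim N(\rho)=O(\rho^4)$. By (\ref{CONVEX}) we eventually have $\rho>2\sqrt R$, so
that $\tau(\rho/2)^4<n(\rho/2)\le\epsilon R^4$ by minimality. But then
$$\frac{N(R/2)}{\rho^4}\ge\frac{n(\rho/2)}{\rho^4}\log\frac R\rho\ge\frac\tau{64}\log\frac\tau{16\epsilon}\to\infty,$$
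a contradiction. \Ende

\begin{rem}\rm No priority is claimed for the alternative between the orders $2$ and $4$; see {\sc Sriponpaew} \cite{Sr}
and {\sc Hinkkanen} \cite{Hi}. Theorem~7.1 in \cite{St5} gives $n(r_k,w)\asymp r_k^4$ on some sequence, provided that
$\CL(w)\not\subset\{0,-8/27\}$. Theorem~\ref{FOUR} concerns all large radii and makes no assumption on the cluster set.\end{rem}

\section{\bf Appendix: A Lemma on Mean Values}\label{APP}
The following lemma does not involve differential equations. Integrals are taken with respect to area.

\begin{lem}\label{TOOL}Let $\phi=\phi_k$ be meromorphic on $|\zeta|\le3$ with simple poles only, and suppose that the sum
of the moduli of its residues remains bounded as $k\to\infty$. If $\Lambda=\Lambda_k\to+\infty$ and
$$\int_{|\zeta|<3}\min\{|\phi|,|\phi+\Lambda\zeta^4|\}^{1/4}\to0,\quad{\it then}\quad
\int_{1<|\zeta|<2}\frac{\phi}{|\zeta|^2}\to0.$$\end{lem}

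\beweis Write $\phi=K+g$, where $K$ is the sum of the principal parts and $g$ is holomorphic. By {\sc Minkowski}'s
inequality, $K$ is bounded in $L^{3/2}(|\zeta|<3)$. Hence $u=\min\{|g|,|g+\Lambda\zeta^4|\}$ satisfies
$\int_{|\zeta|<3}u^{1/4}=O(1)$. For $\Lambda\ge1$ the holomorphic function
$$h=g\,(g+\Lambda\zeta^4)/\Lambda$$
satisfies $|h|\le(u+81)^2$. Since $|h|^{1/8}$ is subharmonic, it follows that $h=O(1)$ on $|\zeta|=2$.

On this circle the larger of $|g|$ and $|g+\Lambda\zeta^4|$ is at least $8\Lambda$, so the smaller is at most $|h|/8=O(1)$.
For large $k$ they never agree there. By continuity the same one is the smaller on the whole circle, and by the maximum
principle it is $O(1)$ on $|\zeta|\le2$.

Consequently one of the functions $\phi$ and $\phi+\Lambda\zeta^4$, call it $\psi$, is bounded in $L^{3/2}(|\zeta|<2)$.
The other one equals $\psi\pm\Lambda\zeta^4$ and so tends to infinity in measure on this disc. The hypothesis now forces
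$\psi\to0$ in measure. By {\sc H\"older}'s inequality,
$$\int_{|\zeta|<2}|\psi|\le4\pi\epsilon+\|\psi\|_{3/2}\,\big({\rm area}\,\{|\zeta|<2:|\psi|>\epsilon\}\big)^{1/3}
=4\pi\epsilon+o(1)$$
for every $\epsilon>0$. The lemma follows, since $\zeta^4/|\zeta|^2$ has integral zero over $1<|\zeta|<2$. \Ende

\end{document}
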